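# Exact order parameter scaling and absence of intermittency in the coarse-grained depth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuation-dominated phase ordering is described by a set of order parameters, the Fourier amplitudes $Q_m$ of the density. For the coarse-grained depth (CD) model on a ring of size $L$, simulations have suggested that $\langle Q_m\rangle\sim m^{-3/4}$ and that $Q_1(t)$ is intermittent, with a flatness that diverges as $t/L^z\to0$. We prove the first statement and disprove the second. We find the static scaling function, its amplitude and the limiting distribution of $Q_m$ exactly. For Edwards-Wilkinson (EW) evolution, and for Kardar-Parisi-Zhang (KPZ) evolution of any asymmetry, we find the limiting distribution of short-time increments of $Q_m$. Their $n$th absolute moment grows as $(t/L^z)^{3n/(4z)}$. The flatness tends to a finite constant, which is the same for EW and KPZ surfaces. All the limit laws are Gaussian mixtures governed by the local time of a Brownian bridge at its mean level.

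## I. Introduction

In a conventional ordered phase, the order parameter becomes sharp as the system grows. In fluctuation-dominated phase ordering (FDPO), long-range order coexists with macroscopic fluctuations. The standard example is the sliding particle (SP) model of hard-core particles on a fluctuating surface. Its companion, the CD model, records only whether the surface lies above or below its mean level [1,2].

Earlier analytic work concentrated on two-point functions. Their scaling forms have cusps, in space [1,2] and in time [3]. In solvable versions of the CD model, the spatial cusp corresponds to a $k^{-3/2}$ tail of the structure factor [2]. FDPO has since been studied at a mixed-order transition [4] and in the light-heavy model [5].

Kapri, Bandyopadhyay and Barma [6] simulated the order parameters themselves. They proposed the scaling form $\langle Q_m\rangle\simeq L^{-\phi}\mathcal Y(m/L)$, found $\phi\simeq3/4$ for the CD model, and observed a collapse of the distributions of $m^\phi Q_m$. They also fitted the structure functions $S_n=\langle[Q_1(t)-Q_1(0)]^n\rangle$ to powers $y^{\beta_n}$ of $y=t/L^z$. They concluded that the flatness $\kappa=S_4/S_2^2$ of the CD model diverges as $y^{-\gamma}$ with $\gamma>0$. Intermittency was later reported for sliding particles without exclusion as well [7]. We know of no analytic treatment of these CD results, which are not determined by two-point functions.

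In this paper we settle the static and dynamic questions for the lattice CD model of Ref. [6]. The main results are Eqs. (13)–(16) for the statics and Eqs. (18)–(21) for the dynamics. They give

$$\phi=\frac34,\qquad \beta_n=\frac{3n}{4z}\quad(n\text{ even}),\qquad\gamma=0,$$

together with amplitudes and full limit laws. We do not treat the SP model.

Several of our tools are borrowed. Gaussian mixtures with local-time variance go back to Dobrushin [8], and the martingale route to them to Papanicolaou, Stroock and Varadhan [9]. For KPZ surfaces we use the blocking-measure argument of Balázs and Seppäläinen [10], in a form close to that of Ref. [11]. Periodic and infinite exclusion processes have been compared in Refs. [12].

Section II defines the model and proves a limit law for sums of sign changes. Section III applies it to the statics and Sec. IV to the dynamics. Section V discusses the results.

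## II. The Model and Correlations of Sign Changes

### A. Coarse-grained depth (CD) model

The surface has integer heights $h_x$ on a ring of even length $L$, with steps $\tau_x=h_x-h_{x-1}=\pm1$. Two Poisson clocks at each site trigger the corner flips

$$
\begin{aligned}
h_x&\to\max(h_{x-1},h_{x+1})-1&&\text{at rate }p,\\
h_x&\to\min(h_{x-1},h_{x+1})+1&&\text{at rate }q.
\end{aligned}\tag{1}
$$

By reflection we may take $p\ge q\ge0$ and $p>0$. The case $p=q$ is EW, with $z=2$, and $p>q$ is KPZ, with $z=3/2$. Both moves are monotone, so ordered surfaces driven by the same clocks stay ordered. In the steady state, all step sequences with zero sum are equally likely.

Let $\bar h$ be the instantaneous spatial mean of the height, and let $u_x=h_x-\bar h$. The CD density is $(1-\operatorname{sgn}u_x)/2$, and the order parameters are

$$Q_m=|Z_m|,\qquad Z_m=\frac1{2L}\sum_xe^{ikx}\operatorname{sgn}u_x,\qquad k=\frac{2\pi m}L.\tag{2}$$

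As $L\to\infty$, $u_{\lfloor L\xi\rfloor}/\sqrt L$ converges to $U(\xi)=b(\xi)-\int_0^1b$, where $b$ is a standard Brownian bridge. We write

$$\Lambda(d\xi)=\delta(U(\xi))\,d\xi,\qquad \Lambda=\int_0^1\Lambda(d\xi)\tag{3}$$

for the local time of $U$ at zero. This measure has no atoms, and all moments of $\Lambda$ are finite.

Below, $\|X\|_j=\langle|X|^j\rangle^{1/j}$, and bounds containing $j$ hold for every $j\ge1$. Constants $C$ may depend on $j,p,q$ but not on lengths, times or levels.

We often compare the ring with the *free* surface, whose steps are independent and fair. Take $h_0=0$, $a\in\mathbb Z+\frac12$, and $n\le(1-\eta)L$ with $\eta>0$ fixed. On the ring,

$$P\big(\tau_1,\dots,\tau_n;\ |\bar h-a|\le\tfrac12\big)=2^{-n}L^{-1/2}[\rho+o(1)]\tag{4}$$

uniformly. Here $\rho$ is a bounded continuous function of $n/L$, $h_n/\sqrt L$, $L^{-3/2}\sum_{x\le n}h_x$ and $a/\sqrt L$.

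To see this, we use Proposition 1 of Ref. [13]. For a walk of $n'$ steps, it states that $n'^2/4$ times the joint probability of endpoint and area converges to the corresponding Gaussian density, uniformly over values of the allowed parities. Apply it to the remaining $L-n$ steps, sum over the $L/2+O(1)$ allowed areas, and divide by $P(h_L=0)\simeq2/\sqrt{2\pi L}$.

The ordinary local limit theorem similarly bounds the ring law of these $n$ steps by $C$ times the free law. In particular, the largest number $n^*$ of sites at a common height obeys $\|n^*\|_j\le C\sqrt L$, as it does for a free walk [14].

### B. Two-point correlation function and moment bounds

Consider first the free surface. Attach independent, identically distributed data $\omega_x$ to the sites, each consisting of $\tau_x$ and possibly other independent variables. We call

$$\delta_x=F(\omega_{x-R+1},\dots,\omega_{x+R})$$

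an *$R$-local displacement* if it is an even integer, has mean zero, and satisfies $\|\delta_x\|_j\le C\sqrt R$. Given two such displacements with $\|\delta_x-\delta_x'\|_2\le\varepsilon\sqrt R$, where $\varepsilon\le C$, define

$$
\begin{aligned}
Y_x(a)&=\operatorname{sgn}(h_x+\delta_x-a)-\operatorname{sgn}(h_x+\delta'_x-a),\\
K(r)&=\sum_{a\in\mathbb Z+1/2}\langle Y_0(a)Y_r(a)\rangle .
\end{aligned}\tag{5}
$$

The function $K$ is even. For integers $s,s'$ we have $\sum_a[1-\operatorname{sgn}(s-a)\operatorname{sgn}(s'-a)]=2|s-s'|$. Hence, when $\delta'=0$,

$$K(r)=2\big\langle|h_r+\delta_r|+|h_r-\delta_0|-|h_r+\delta_r-\delta_0|-|h_r|\big\rangle.\tag{6}$$

We show that for $x\ge2R$ and $r\ge0$, uniformly in $a$,

$$
\begin{aligned}
|\langle Y_x\rangle|&\le CR/x,\\
|\langle Y_xY_{x+r}\rangle|&\le C\varepsilon\sqrt{R/x}\,(1+r/R)^{-3/2},\\
|K(r)|&\le C\varepsilon\sqrt R\,(1+r/R)^{-3/2}.
\end{aligned}\tag{7}
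$$

Condition on $w=h_{x-R}-a$, which ranges over a lattice of spacing 2, and put $\Psi(w)=\langle Y_x\mid w\rangle$. For fixed local data, $\sum_wY_x=\delta_x-\delta'_x$ and $\sum_w|Y_x|=|\delta_x-\delta'_x|$. Let $\mu_x$ be $|\delta_x|+|\delta'_x|$ plus the oscillation of $h$ on $[x-R,x+R]$. Then $Y_x\ne0$ requires $|h_{x\pm R}-a|\le\mu_x$. The zero-mean condition and the Cauchy-Schwarz inequality give

$$\sum_w\Psi(w)=0,\qquad\sum_w\big\langle|Y_x|\mu_x^i\,\big|\,w\big\rangle\le C\varepsilon R^{(i+1)/2}\quad(i=0,1,2).\tag{8}$$

On the allowed parity class, the random walk propagator is $P_r(w)=\pi^{-1}\int_{-\pi/2}^{\pi/2}\cos^r\theta\,\cos w\theta\,d\theta$. This integral shows that

$$|P_r|\le Cr^{-1/2},\qquad |P_r'|\le Cr^{-1},\qquad|P_r(w)-P_r(0)|\le Cw^2r^{-3/2}.$$

Since $\langle Y_x\rangle=\sum_w[P_{x-R}(w+a)-P_{x-R}(a)]\Psi(w)$, the first line of (7) follows.

For $r<3R$, the other two lines follow from $|Y_{x+r}|\le2$ and (8). For $r\ge3R$, the mean of $Y_{x+r}$ given the data up to site $x+R$ is

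$$\sum_w\big[P_{r-2R}(w-h_{x+R}+a)-P_{r-2R}(0)\big]\Psi(w).$$

When $Y_x\neq0$, its modulus is at most $C\varepsilon\sqrt R\,(R+\mu_x^2)r^{-3/2}$. Multiplying by $|Y_x|$ and using (8) again completes the proof of (7).

We turn to higher moments. Let $T_n=\sum_{x=1}^nf_xY_x(a)$, with $|f_x|\le1$ and $n\ge R$, and put

$$B=C\big(R+\varepsilon^{1/2}R^{3/4}n^{1/4}\big).$$

The sum $T_i$ is determined by the data up to site $i+R$. Given those data, the mean of $|T_n-T_i|$ is at most $B$. Indeed, the first $3R$ terms contribute at most $6R$, and (7) controls the rest, whatever the level.

The John-Nirenberg stopping argument now applies. Stop when $|T_i|$ first exceeds $8B$. With conditional probability at least $3/4$, the remainder is at most $4B$, and then $|T_n|>4B$. But $P(|T_n|>4B)\le1/4$, so stopping occurs with probability at most $1/3$. Restarting after each stop gives $P(|T_n|>i(8B+2))\le3^{-i}$, so that $\|T_n\|_j\le CB$.

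The bound improves for $|a|\ge\sqrt n$. The event $\max_{x\le n}|h_x|\ge|a|/2$ has probability at most $2e^{-a^2/8n}$. Off this event, only sites with $|\delta_x|+|\delta_x'|\ge|a|/2$ contribute, and their number has norm at most $CnR/a^2$. Thus

$$\|T_n\|_j\le CB\,(1+|a|/\sqrt n)^{-2}.\tag{9}$$

Finally, sum the $j$th power of (9) over $a$, using (4). For any arc of $n\ge R$ sites on the ring, with $R\le L/8$, this gives

$$\Big\|\sum_{x\in\rm arc}f_xY_x(\bar h)\Big\|_j\le C\big(R+\varepsilon^{1/2}R^{3/4}n^{1/4}\big).\tag{10}$$

Long arcs are first cut into four pieces. If $\bar h$ is an integer, $Y_x(\bar h)$ is the average of $Y_x(\bar h\pm\frac12)$, so this case is covered too.

### C. Limit law

Let $\delta'=0$, $L\to\infty$ and $R/L\to0$. The displacement and the wave number $k$ may depend on $L$. Assume that:

- either $R\to\infty$, or $\delta$ is odd under $\tau\to-\tau$;
- either $k=0$, or $L|\sin k|\to\infty$;
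- $R^{-3/2}\hat K(k)\to\sigma^2$, where $\hat K(k)=\sum_rK(r)e^{ikr}$.

*Then on the ring, for real continuous $f$, and jointly with $u/\sqrt L\to U$,*

$$\frac{1}{R^{3/4}L^{1/4}}\sum_xf\Big(\frac xL\Big)e^{ikx}Y_x(\bar h)\longrightarrow\sigma\Big[\int f^2\,\Lambda(d\xi)\Big]^{1/2}\mathcal N\tag{11}$$

*in distribution. Here $\mathcal N$ is a centred Gaussian independent of $U$, with $\langle|\mathcal N|^2\rangle=1$. It is real if $k=0$, and isotropic complex otherwise.*

We begin with the variance of one block of the free surface. Fix an integer $J$, and put $n=\lfloor L/J\rfloor$ and $T=\sum_{2R<x\le n-R}e^{ikx}Y_x(a)$. Let $\varphi_s$ be the centred Gaussian density of variance $s$. We claim that, uniformly in $a$,

$$\frac{\langle|T|^2\rangle}{R^{3/2}L^{1/2}}=\sigma^2\int_0^{1/J}\varphi_s(a/\sqrt L)\,ds+o(1).\tag{12}$$

By (7), pairs $(x,x+r)$ with $x<\eta L$ or $r>R/\eta$ contribute only $O(\sqrt\eta)$ to (12). For the other pairs, the bound on $P'$ and (8) give

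$$\langle Y_xY_{x+r}\rangle=P_{x-R}(a)\sum_w\langle Y_xY_{x+r}\mid w\rangle+O(R/x).$$

The sum runs over every second level. As a function of the level, $Y_xY_{x+r}$ is $\pm4$ times the indicator of an interval, so the sum is $K(r)/2+O(1)$. The $O(1)$ term is negligible if $R\to\infty$. It vanishes if $\delta$ is odd, because reflection exchanges the two classes of levels.

Now insert $P_{x-R}(a)=2L^{-1/2}[\varphi_{x/L}(a/\sqrt L)+o(1)]$, sum over pairs, and let $\eta\to0$. This proves (12). In $\langle T^2\rangle$ the sum over $x$ carries the extra factor $e^{2ikx}$. Summation by parts then gives $\langle T^2\rangle=o(R^{3/2}L^{1/2})$ when $L|\sin k|\to\infty$.

Next let $a/\sqrt L\to\alpha$, and divide the free surface into $J$ blocks. In each block, freeze $f$, drop the $3R$ end sites, and subtract the conditional mean given the earlier blocks. By (7) and (9), these changes to the normalized sum vanish as $L\to\infty$ and then $J\to\infty$. In particular, each conditional mean is $O(R\ln(L/R))=o(R^{3/4}L^{1/4})$.

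The normalized block sums are now martingale increments, with the following properties.

1. By (12), each conditional variance tends to $\sigma^2f^2$ times the conditional mean of the Brownian local time at $\alpha$ in that block. As $J\to\infty$, the partial sums tend to $\sigma^2$ times the integral of $f^2$ against this local time. The reason is that the differences between local-time increments and their conditional means are orthogonal, with total variance tending to zero.
2. By (9), the $i$th increment has second moment at most $C(iJ)^{-1/2}$ and fourth moment at most $Ci^{-1/2}J^{-1}$. The fourth moments therefore sum to $O(J^{-1/2})$.
3. By Cauchy-Schwarz, the conditional covariances with the increments of $h/\sqrt L$ have total mean modulus $O(J^{-1/4})$.

Let $J\to\infty$ sufficiently slowly. The martingale and $h/\sqrt L$ are then jointly tight. Every limit consists of orthogonal continuous martingales with the quadratic variations just found. By Knight's theorem [15], orthogonal continuous martingales are time changes of independent Brownian motions. This gives (11) for the free surface at level $\alpha$.

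On an arc of length $(1-\eta)L$, Eq. (4) expresses the ring law as a mixture over levels. The limiting weight depends only on $\alpha$ and the limiting path, so the conditional Gaussian law is unchanged. Integer values of $\bar h$ have vanishing probability, by the same local limit theorem. The omitted arc contributes $O(\eta^{1/4})$ by (10). Letting $\eta\to0$ proves (11).

## III. Order Parameter Statics

### A. The order parameter set

For fixed $m$, the invariance principle gives

$$Z_m\to\zeta_m=\tfrac12\int_0^1e^{2\pi im\xi}\operatorname{sgn}U(\xi)\,d\xi .$$

We will need the fact that $\zeta_m\ne0$ almost surely. Write $U=U^\perp+\alpha\cos2\pi m\xi$, where the Gaussian coefficient $\alpha$ is independent of $U^\perp$. For every value of $\alpha$, the function $U$ has zero mean and so vanishes somewhere. Almost surely it does not vanish at a zero of the cosine. Hence $-U^\perp/\cos 2\pi m\xi$, which is continuous where defined, takes every real value. It follows that $\operatorname{Re}\zeta_m$ is strictly increasing in $\alpha$, and vanishes with probability zero.

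### B. Scaling properties

*Let $m,L\to\infty$ with $\limsup m/L<1/2$. Then, in distribution and with all moments,*

$$4L^{3/2}\sin(k/2)\sqrt{\sin k}\;Q_m^2\longrightarrow\Lambda\,\mathcal E,\tag{13}$$

*where $\mathcal E$ is exponential with unit mean and independent of $\Lambda$.*

In particular, $\langle Q_m\rangle\simeq L^{-3/4}\mathcal Y(m/L)$ with

$$\mathcal Y(s)=\frac{\sqrt\pi\,\langle\Lambda^{1/2}\rangle}{4(\sin\pi s)^{1/2}(\sin2\pi s)^{1/4}}.\tag{14}$$

Here and below, $\simeq$ means that the ratio tends to one. For $1\ll m\ll L$ we obtain the collapse observed in Ref. [6]:

$$m^{3/4}Q_m\to\sqrt{\frac{\Lambda\mathcal E}{2(2\pi)^{3/2}}},\qquad\langle Q_m\rangle\simeq\frac{\langle\Lambda^{1/2}\rangle}{4(2\pi)^{1/4}}\,m^{-3/4}.\tag{15}$$

To prove (13), take $R=2\lceil1/k\rceil$ and $\delta_x=h_{x+R}-h_x$. This displacement is $R$-local and odd, and

$$\sum_xe^{ikx}Y_x(\bar h)=2L(e^{-ikR}-1)Z_m.$$

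Our choice of $R$ keeps $|e^{-ikR}-1|$ bounded away from zero.

With $D(r)=\langle|h_r|\rangle$, Eq. (6) reads $K(r)=2[D(r+R)+D(r-R)-2D(r)]$. Since $D(r+1)-D(r)=P(h_r=0)$ for $r\ge0$,

$$\sum_{r\ge0}D(r)s^r=\frac{s}{(1-s)\sqrt{1-s^2}}.$$

Letting $s\to e^{ik}$ and taking twice the real part, we find

$$\hat K(k)=\frac{|e^{ikR}-1|^2}{\sin(k/2)\sqrt{\sin k}}.$$

This lies between two positive multiples of $R^{3/2}$. Applying (11) with $f=1$ along subsequences gives (13). Convergence of moments follows from (10).

The amplitude can also be found. With $\psi(s)=\int_0^\infty(2\pi x)^{-1/2}e^{-sx-x^3}dx$, we have for every $\nu>0$

$$\langle\Lambda^\nu\rangle=6\sqrt{\frac3\pi}\,\frac{\Gamma(\nu)}{\Gamma(\frac{\nu+1}2)}\int_0^\infty s^{(\nu-1)/2}\,\frac{d^2\psi^\nu}{ds^2}\,ds.\tag{16}$$

To derive this, let $\lambda$ be the local time of the bridge $b$ at zero, and let $\mathcal A=\int b$. Rotation invariance of $U$ and the occupation formula give

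$$\langle\Lambda^\nu\rangle=\langle\lambda^{\nu-1}\delta(\mathcal A)\rangle.$$

The delta function is understood as a limit of Gaussians. The limits taken below are dominated, because the maximal local time of $b$ has all moments.

For Brownian motion, the duration $T$ and the area, regarded as functions of the local time $\lambda$ at zero, have stationary independent increments [15]. Hence $\langle e^{-T+i\omega\mathcal A}\rangle_\lambda=e^{-\lambda/G(\omega)}$ for some $G$. Integrate against $\lambda^{\nu-1}d\lambda$, and decompose according to the duration:

$$\int_0^\infty\frac{e^{-T}\,dT}{\sqrt{2\pi T}}\big\langle\lambda^{\nu-1}e^{i\omega\mathcal A}\big\rangle_{\text{bridge of length }T}=\Gamma(\nu)G(\omega)^\nu .$$

The area of such a bridge has variance $T^3/12$. The case $\nu=1$ therefore gives $G(\omega)=\sqrt s\,\psi(s)$, where $\omega^2=24/s^3$.

For $\nu>3$, integrate over $\omega/2\pi$ and use Brownian scaling. The result is

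$$\Gamma\Big(\frac{\nu-3}2\Big)\langle\Lambda^\nu\rangle=6\sqrt{\frac3\pi}\,\Gamma(\nu)\int_0^\infty s^{(\nu-5)/2}\psi^\nu\,ds.$$

Two integrations by parts yield (16). Both sides of (16) are analytic for $\operatorname{Re}\nu>0$, so it holds throughout that range.

Special cases are $\langle\Lambda\rangle=\sqrt{6/\pi}$, as required by $\langle U^2\rangle=1/12$, and $\langle\Lambda^3\rangle=12\sqrt{3/\pi}\,[\Gamma(\frac16)/(3\sqrt{2\pi})]^3$. By Hölder's inequality, the amplitude in (15) then lies between 0.16 and 0.19. The values tabulated in Ref. [6] give $m^{3/4}\langle Q_m\rangle\approx0.22,\ 0.18,\ 0.18,\ 0.16$ for $m=1,\dots,4$.

## IV. Order Parameter Dynamics

Let $\ell=t^{1/z}$ and $y=t/L^z$. Define

$$W_m=\int_0^1\cos^2(2\pi m\xi-\arg\zeta_m)\,\Lambda(d\xi).\tag{17}$$

Then $W_m\le\Lambda$, and $W_m>0$ whenever $\Lambda>0$. All positive moments of $W_m$ are thus finite and nonzero.

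*Fix $m,p,q$, and let $L,t\to\infty$ in any way such that $L^{1/3}\ll\ell\ll L$. Then in the steady state, in distribution and with all moments,*

$$y^{-3/(4z)}\,[Q_m(t)-Q_m(0)]\longrightarrow\sqrt{A\,W_m}\;\mathcal N,\tag{18}$$

*where $\mathcal N$ is an independent standard Gaussian. The constant $A$ is finite and strictly positive, and equals*

$$
\begin{aligned}
A_{\rm EW}&=\sqrt{2/\pi}\,(2p)^{3/4}\int_{-\infty}^\infty\Big[\sqrt{\langle|\xi+\mathcal N|\rangle}-\sqrt{|\xi|}\Big]d\xi,\\
A_{\rm KPZ}&=(p-q)\int_{-\infty}^\infty\Big[\langle|\chi_c|\rangle-2\sqrt{|c|/\pi}\Big]dc,
\end{aligned}\tag{19}
$$

*where $\chi_c$ has the Baik-Rains distribution $F_{{\rm BR};c}$ of Ref. [17]. Consequently*

$$S_{2n}\simeq(2n-1)!!\,A^n\langle W_1^n\rangle\,y^{3n/(2z)},\tag{20}$$

$$\kappa\longrightarrow\kappa_0=\frac{3\langle W_1^2\rangle}{\langle W_1\rangle^2}<\infty.\tag{21}$$

Since $y$ may tend to zero arbitrarily slowly, this includes the limit considered in Ref. [6], namely $L\to\infty$ at fixed $y$ followed by $y\to0$. The proof approximates the height increments by local displacements and then applies Sec. II.

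### A. Height fluctuations: earlier results

On the infinite line, independent steps of mean $\vartheta$ are stationary. The surface moves with velocity $v(1-\vartheta^2)$, where $v=-(p-q)/2$. For $p>q$ we use three known results.

(i) At the characteristic position $x=-(p-q)\vartheta s$, the variable $h_x(s)-h_0(0)$ deviates from its mean by more than $\lambda s^{1/3}$ with probability at most $Ce^{-\lambda^{3/2}/C}$. This holds for $1\le\lambda\le s^{2/3}/C$, uniformly in $|\vartheta|\le\frac12$ [16]. Larger deviations are controlled by the Poisson number of clock rings. Hence all centred norms are at most $C(1+s)^{1/3}$.

(ii) Let $\vartheta=0$ and $x=2^{1/3}c\,[(p-q)t]^{2/3}$. Then $[h_x(t)-h_0(0)-vt]/[(p-q)t/2]^{1/3}$ converges in distribution to $\chi_c$ [17].

(iii) Starting from the wedge $h_x=-|x|$, the variable $[h_0(t)-vt]/t^{1/3}$ converges to a multiple of the GUE Tracy-Widom variable, whose support is the whole line [18].

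For $p=q$, the facts we need follow from linearity. Equation (1) gives $dh_x=p\nabla^2h_x\,dt+dM_x$. The $M_x$ are orthogonal martingales with jumps $\pm2$, and their variance grows at rate $4p$ while $x$ is a corner. With $\pi_t$ the kernel of $e^{pt\nabla^2}$,

$$h_x(t)=\sum_{x'}\pi_t(x-x')h_{x'}(0)+\int_0^t\sum_{x'}\pi_{t-s}(x-x')\,dM_{x'}(s).$$

The last term has predictable quadratic variation at most $4p\int_0^t\pi_{2s}(0)ds\le C\sqrt t$. Burkholder's inequality gives $\|h_x(t)-h_x(0)\|_j\le C(1+t)^{1/4}$. This also holds on the ring for $t\le L^2$.

On the line, the steps are independent at each time, so this quadratic variation concentrates about its mean. By the martingale central limit theorem, $h_r(t)-h_0(0)$ is asymptotically Gaussian. Its variance solves $\partial_tV=p\nabla^2V$ with $V(r,0)=|r|$. At $r=\xi\ell$ it is therefore asymptotic to $\ell\langle|\xi+\sqrt{2p}\,\mathcal N|\rangle$.

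### B. Locality of the height increments

Include in $\omega_x$ the clocks at $x$ and an independent even integer $v_x$, with mean $vt$ and $|v_x-vt|\le2$. On the free line, put

$$\delta_x=h_x(t)-h_x(0)-v_x .$$

This is even, has mean zero, and obeys $\|\delta_x\|_j\le C\sqrt\ell$.

For $R\ge\ell$, let $\delta_x^R$ be the same increment for an auxiliary infinite surface. This surface has the true initial heights on $[x-R,x+R]$ and the true clocks in the interior of that window. Elsewhere it uses fresh steps and clocks, which we also store in $\omega_x$. Then $\delta^R_x$ is an $R$-local displacement with the law of $\delta_x$.

On the ring, define $\delta_x^R$ by the same rule for $R\le L/8$. Let $e_x=h_x(t)-h_x(0)-v_x-\delta_x^R$ be the error. We prove that, for large $t$,

$$\|\delta_x-\delta_x^R\|_2\le C\sqrt\ell\,(\ell/R)^j\quad\text{on the line},\tag{22}$$

and that on the ring there is an event $\mathcal G$ with

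$$P(\mathcal G^c)\le C\frac LR\Big(\frac\ell R\Big)^j,\qquad\langle|e_x|\mathbf 1_{\mathcal G}\rangle\le C\sqrt\ell\,\Big(\frac\ell R\Big)^j.\tag{23}$$

**EW evolution.** Let $w_{x'}(s)$ be the mean absolute difference between the true and auxiliary heights. Sorting a pair of numbers is an $\ell^1$ contraction, so (1) gives $\partial_sw\le p\nabla^2w$ inside the window. Initially $w=0$ there, and at the two ends $w\le C\sqrt\ell$. Hence $w_x(t)$ is at most $C\sqrt\ell$ times the probability that a random walk travels a distance $R$ by time $t$. This proves (23), with $\mathcal G$ the sure event. Interpolating with the moment bounds gives (22).

**KPZ evolution.** Let $\theta=\ell^{-1/2}$ and $M=2\lfloor\theta R/200\rfloor$. We may assume that $R/\ell$ is large. All surfaces below have the same parity.

We first need a comparison property. Let $g$ and $\tilde g$ be initial profiles such that $g-\tilde g$ is monotone in $x$ and vanishes somewhere. Start $H$ from $\max(g,\tilde g)$, and use the same clocks for all three. Then, except with probability $C(1+t)(q/p)^{M/2}$, we have for all $x$ and all $s\le t$

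$$H_x(s)>g_x(s)+M\quad\Longrightarrow\quad H_x(s)=\tilde g_x(s).\tag{24}$$

For $q=0$ this is immediate, since the first move in (1) commutes with maxima. For $q>0$ we follow Ref. [10]. By reflection, take $g-\tilde g$ nondecreasing. Give the label $i$ to the step at which $(g-\tilde g)/2$ rises from $i-1$ to $i$. Call the label marked if $H$ steps up there. The steps of $H$ always lie between those of $\tilde g$ and $g$. Therefore $(H_x-\tilde g_x)/2$ counts the marked labels $i\le(g_x-\tilde g_x)/2$. Thus (24) holds as long as no label $i\le-M/2$ is marked.

Initially the marked labels are those with $i\ge1$. A clock between two adjacent labelled steps affects neither $g$ nor $\tilde g$. Given their trajectories, the marks therefore form an exclusion process on the labels. They move right at rate $p$ and left at rate $q$, across bonds that open and close.

The product measure with odds $(p/q)^i$ at label $i$ is reversible for each bond, and hence stationary. Under it, the chance of a mark at some $i\le-M/2$ during $[0,t]$ is at most $C(1+t)(q/p)^{M/2}$. This follows by counting the initial marks there and the jumps into that region. With probability bounded below, the measure marks every $i\ge1$, and then it dominates our initial state. This proves (24).

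Now centre the window at 0, and let $h$ be the auxiliary surface. Couple its steps to independent-step sequences $\tau^-\le\tau\le\tau^+$ of means $-\theta$, $0$ and $\theta$. Put $r=\lfloor R/2\rfloor$. Let $g^\pm$ have steps $\tau^\pm$ and equal $h$ at $\pm r$. Let $\hat g^\pm$ have steps $\tau^\pm$ and equal $h$ at $\mp r$. Start two further surfaces from

$$H^\uparrow=\max(h,g^+,g^-),\qquad H^\downarrow=\min(h,\hat g^+,\hat g^-).$$

Initially $H^\uparrow=\max[\max(H^\downarrow,g^+),g^-]$, and each of these two maxima satisfies the hypothesis of (24). Evolve all the surfaces with the clocks of $h$.

Say that a surface *stays within $M'$* at $x$ if its height there differs from its initial value plus $vs$ by at most $M'$. Let $E$ be the event that:

- the five surfaces $h,g^\pm,\hat g^\pm$ stay within $M$ for $|x|\le R$ and $s\le t$;
- their initial differences are within $M$ of their means for $|x|\le R$;
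- both instances of (24) hold.

We claim that $P(E^c)\le C(\ell/R)^j$. For $s\le t$, the characteristics move by $O(\theta s)=O(s^{2/3})$. By (i), centred increments over a distance $d$ and a time $s$ therefore have norms at most $C(1+d^{1/2}+s^{1/3})$. Dyadic chaining, with Poisson bounds on unit time intervals, bounds the norms of their supremum over an $\ell\times t$ box by $C\sqrt\ell$. The tilt changes the mean displacement by only $|v|\theta^2t=|v|\sqrt\ell$.

There are $O(R/\ell)$ boxes, and $M$ is of order $(R/\ell)\sqrt\ell$. Markov's inequality thus controls the first condition. It also controls the second, where the fluctuations are $O(\sqrt R)$. The failure probability in (24) is small enough too, since $M\ge t^{1/3}R/(C\ell)$. This proves the claim.

On $E$, for $|x|\le R/4$, we have $H^\uparrow\ge h\ge g^\pm+20M$ throughout. Applying (24) twice gives $H^\uparrow=H^\downarrow=h$ there. At $x=\pm R$, comparison with the tilted surfaces gives

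$$H^\uparrow_x(s)\ge h_x(0)+vs+48M,\qquad H^\downarrow_x(s)\le h_x(0)+vs-48M.$$

Consider any surface with the same initial heights and interior clocks in the window. If it stays within $3M$ at $\pm R$ up to some time $s\le t$, monotonicity traps it between $H^\downarrow$ and $H^\uparrow$. *It then agrees with $h$ on $|x|\le R/4$ up to that time.*

The true surface on the line stays within $M$ with probability at least $1-C(\ell/R)^j$. Hence $P(\delta_0\ne\delta^R_0)\le C(\ell/R)^j$, and Hölder's inequality gives (22).

On the ring, let $E_x$ be the event $E$ centred at $x$. It involves only $2R$ of the true steps, so the same probability bound holds. Let $\mathcal G$ be the event that the ring stays within $2M$ at every site up to time $t$. Suppose that $E_x$ holds at $O(L/R)$ centres whose central intervals cover the ring.

If the ring's deviation ever reached $2M$, then up to and including the first such time it would stay within $2M+2\le3M$. It would therefore agree everywhere with auxiliary surfaces that stay within $M$, a contradiction. This proves the first bound in (23). The second follows because $e_x=0$ on $\mathcal G\cap E_x$, while $|e_x|\le2M+2+|\delta_x^R|$ on $\mathcal G$.

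### C. Correlations of the increments and the amplitude

Let $K_R$ and $K=K_\infty$ be given by (6) for $\delta^R$ and $\delta$. By (22),

$$|K_R(r)-K(r)|\le C\sqrt\ell\,(\ell/R)^j.$$

Moreover, uniformly in $\ell\le R\le\infty$,

$$|K_R(r)|\le C\sqrt\ell\,(1+|r|/\ell)^{-5/4}.\tag{25}$$

For $|r|\le\ell$ this is clear from (6). Otherwise put $R'=\lceil\ell(|r|/\ell)^{1/8}\rceil$. If $R\le R'$, use (7) directly. If $R>R'$, use (7) for $K_{R'}$ and the preceding bound with $j=10$.

Stationarity and left-right symmetry reduce (6) to

$$K(r)=4\big[\langle|h_r(t)-h_0(0)-vt|\rangle-D(r)\big]+O(1),$$

where $D(r)\simeq\sqrt{2|r|/\pi}$. The limit laws of Sec. IV A, with dominated convergence from (25), give

$$\ell^{-3/2}\sum_rK(r)\to4A,\tag{26}$$

with $A$ finite and equal to (19). The same holds for $K_R$ when $t\to\infty$ and then $R/\ell\to\infty$.

The integrand of $A_{\rm EW}$ is positive, so $A_{\rm EW}>0$. For KPZ evolution, condition on the initial surface and write $K=K^{(1)}+K^{(2)}$. Here $K^{(1)}$ comes from the conditional covariances of the $Y_x$, and $K^{(2)}$ from the products of their conditional means.

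The function $K^{(2)}$ is positive definite, so its Fejér sums are nonnegative. Each $Y_x$ increases when upward clock rings are added, when downward rings are removed, or when $v_x$ is lowered. The Harris inequality [19] therefore gives $K^{(1)}(r)\ge0$ for every $r$.

Let $\tilde\delta$ be a conditionally independent copy of $\delta$. The identity used for (6) gives

$$
\begin{aligned}
K^{(1)}(r)&=2\big\langle|h_r+\delta_r-\tilde\delta_0|-|h_r+\delta_r-\delta_0|\big\rangle\\
&\ge2\langle|\delta_0-\tilde\delta_0|\rangle-4\sqrt{|r|}-16 .
\end{aligned}
$$

Choose $\lambda$ such that $P(\tilde\delta_0\le\lambda\sqrt\ell)\ge1/2$. Every initial surface with $h_0=0$ lies above the wedge. By (iii), the conditional probability that $\delta_0\ge(\lambda+1)\sqrt\ell$ is thus bounded below for large $t$, uniformly in the initial surface. Hence $\langle|\delta_0-\tilde\delta_0|\rangle\ge\sqrt\ell/C$.

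It follows that $K^{(1)}(r)\ge\sqrt\ell/C$ for $|r|\le\ell/C$. Taking Fejér sums gives $\sum_rK(r)\ge\ell^{3/2}/C$, so $A_{\rm KPZ}>0$.

### D. Dynamical structure functions and absence of intermittency

We can now prove (18). Put $N=L^{1/4}\ell^{3/4}$. For $R=2^i\lceil\ell\rceil$, define on the ring

$$\Sigma_R=\sum_xe^{2\pi imx/L}\big[\operatorname{sgn}(u_x(0)+\delta_x^R)-\operatorname{sgn}u_x(0)\big].$$

Let $R_*$ be one of these scales within a factor 2 of $\ell(L/\ell)^{1/8}$. Note that $R_*=o(N)$. We first show that

$$\big\|2L[Z_m(t)-Z_m(0)]-\Sigma_{R_*}\big\|_j=o(N).\tag{27}$$

The difference is at most twice the number of sites at which $u_x(t)$ and $u_x(0)+\delta_x^{R_*}$ have different signs. With bars denoting spatial means, such a site must satisfy

$$|u_x(t)|\le|e_x|+|\bar e|+|\overline{\delta^{R_*}}|+4.$$

The variables $\delta_x^{R_*}$ are centred and $2R_*$-dependent on the free line. Comparing with the free law on four arcs gives $\|\overline{\delta^{R_*}}\|_j\le C\sqrt{\ell R_*/L}$.

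By (23) and Markov's inequality, $\sum_x|e_x|\le\ell^2/\sqrt L$ outside an event whose probability is smaller than any power of $\ell/L$. That event is negligible, since there are only $L$ sites. Off it, $|\bar e|\le\ell/\sqrt L$, and at most $\ell$ sites have $|e_x|>\ell/\sqrt L$. The number of disagreements is then at most

$$\ell+Cn^*\big(1+\ell/\sqrt L+|\overline{\delta^{R_*}}|\big),$$

where $n^*$ refers to the stationary surface at time $t$. This has norm at most $C(\sqrt L+R_*)$, which is $o(N)$ because $\ell\gg L^{1/3}$. This proves (27).

Next apply (10) to the pair $\delta^{2R},\delta^R$. By (22) we may take $\varepsilon=C(\ell/R)^4$. Summing over the dyadic scales gives

$$\|\Sigma_{R_*}-\Sigma_R\|_j\le C(R_*+N\ell/R).\tag{28}$$

Equation (10) also gives $\|\Sigma_{\lceil\ell\rceil}\|_j\le CN$. Thus all moments of $(L/\ell)^{3/4}[Z_m(t)-Z_m(0)]$ are bounded.

Fix $i$, and apply (11) along subsequences with $k=0$. Take $f$ to be any real combination of $\cos2\pi m\xi$ and $\sin2\pi m\xi$. Then let $i\to\infty$, using (26)–(28). Jointly with $u(0)/\sqrt L\to U$, we obtain

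$$(L/\ell)^{3/4}[Z_m(t)-Z_m(0)]\to\sqrt A\int_0^1e^{2\pi im\xi}\,\mathcal W(d\xi).\tag{29}$$

Given $U$, here $\mathcal W$ is real Gaussian white noise with variance measure $\Lambda(d\xi)$.

Since $\zeta_m\ne0$ almost surely, we may linearize the modulus $Q_m=|Z_m|$. This selects the component of (29) along $\zeta_m$, whose conditional variance is $AW_m$. Moments converge because $|Q_m(t)-Q_m(0)|\le|Z_m(t)-Z_m(0)|$. This proves (18), and with it (20) and (21).

Table I compares the exact exponents with the fitted ones.

| Evolution | Source | $\beta_2$ | $\beta_4$ | $\gamma$ |
|---|---|---|---|---|
| EW | fit [6] | 0.709 | 1.365 | 0.040 |
| EW | exact | 3/4 | 3/2 | 0 |
| KPZ | fit [6] | 0.907 | 1.74 | 0.049 |
| KPZ | exact | 1 | 2 | 0 |

*Table I. Structure function and flatness exponents of the CD model.*

## V. Conclusions

The static and dynamic scaling of the CD order parameters share one origin. On a length scale $\ell$, the surface meets its mean level in about $\Lambda\sqrt{L/\ell}$ patches. Each patch changes a Fourier mode by an amount of order $\ell/L$, with a random sign. The total is conditionally Gaussian and of order $(\ell/L)^{3/4}$. Taking $\ell\sim L/m$ gives $\phi=3/4$, and taking $\ell=t^{1/z}$ gives $\beta_n=3n/(4z)$.

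The number of patches remains random in the thermodynamic limit, so the limit laws are mixtures of Gaussians. Their shape does not depend on scale, however, and there is no intermittency in the scaling limit. The limiting flatness $\kappa_0\ge3$ is a property of the Brownian bridge alone, and so is common to EW and KPZ evolution. We have not evaluated it in closed form.

Two effects may account for the apparent divergence in Ref. [6], though we offer them only as an interpretation. The number of patches grows only as $y^{-1/(2z)}$, so the approach to $\kappa_0$ should be slow. Also, of order $\sqrt L$ sites change sign together whenever $\bar h$ crosses an integer. This lattice effect can matter for $t\lesssim L^{z/3}$, a window that shrinks to $y=0$ as $L$ grows.

Our proofs rely on the random walk form of the steady state, and the corresponding exponents of the SP model remain open. It would be interesting to know whether the fragmented cluster boundaries in that model play the role of $\Lambda(d\xi)$.
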